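\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsthm, enumerate}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qp}{\QQ_p}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fT}{\mathfrak{T}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
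\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{One-cycles on integral models of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the arithmetic form of the integral Tate conjecture for one-cycles, at all but finitely many primes, for regular models of K3 surfaces of odd geometric Picard number over arbitrary number fields. For the square of a semistable elliptic curve over $\QQ$ we also find the relations between the cycles that we use, and deduce a class number formula in terms of the modular degree.
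\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many conjectures in arithmetic geometry assert that a cohomology group is accounted for by algebraic cycles. One of the simplest to state concerns cycles of dimension one. Let $\cX$ be a connected regular scheme, proper and flat over $\ZZ$. By a \emph{curve on $\cX$} we mean a finite morphism $C \to \cX$, where $C$ is either an irreducible smooth projective curve over a finite field (a \emph{vertical} curve) or the spectrum of the ring of integers of a number field. In both cases $H^3(C, \Gm)$ is isomorphic to $\QQ/\ZZ$, so classes in $H^3(\cX, \Gm)$ can be evaluated on curves. This pairing was studied by Saito \cite{Sai89}, and the following is expected to hold for every prime $p$:
\begin{itemize}
\item[$(\mathrm{T}_p)$] Every non-zero class in $H^3(\cX, \Gm)$ of $p$-power order has non-zero pullback to some curve on $\cX$.
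\end{itemize}
This is the dual form of the surjectivity of the $p$-adic cycle class map on one-cycles (cf.~\cite{Sat07}), so it is the arithmetic version of the \emph{integral Tate conjecture for one-cycles}.

If $\cX$ has dimension two, $(\mathrm{T}_p)$ amounts to the finiteness of the $p$-part of the Brauer group. In dimension three a new difficulty appears when the generic fibre $X$ has positive geometric genus. The group $H^3(\cX, \Gm)$ then involves a Selmer group for the transcendental part of $H^2(X)$, and we know of no way to bound this group for a general K3 surface. We shall show that for a large class of K3 surfaces $(\mathrm{T}_p)$ can be proved without bounding it.

\begin{ltheorem}\label{thm:A}
Let $X$ be a K3 surface over a number field $k$, whose geometric Picard number is odd. Let $\cX$ be any regular, proper, flat model of $X$ over $\cO_k$. Then $(\mathrm{T}_p)$ holds for $\cX$ for all but finitely many primes $p$.
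\end{ltheorem}

Regular models exist by \cite{CP19}. The theorem covers all K3 surfaces of geometric Picard number one, and it assumes nothing about $k$, about the bad fibres, or about automorphy. We prove it under a weaker hypothesis (J), which also allows many surfaces of even Picard number; see Definition \ref{def:J}.

\begin{remark*}
For varieties over the algebraic closure of a finite field, Schoen \cite{Sch98} deduced the integral Tate conjecture for one-cycles from the Tate conjecture for surfaces. Over finite fields, Tian and Xu \cite{TX26} have recently treated separably rationally connected fibrations over curves. Over number rings, Saito and Sato \cite{SS10} study the injectivity of the cycle class map on torsion cycles of codimension two. We know of no earlier proof of $(\mathrm{T}_p)$ for a surface of positive geometric genus, except where the relevant Selmer group can be shown to vanish.
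\end{remark*}

Apart from one multisection, all the curves in our proof are vertical. The main step is the following statement about the generic fibre, which excludes no primes.

\begin{ltheorem}\label{thm:B}
Let $X$ be as in Theorem \ref{thm:A}, or more generally a K3 surface satisfying \textup{(J)}. There is an integer $n \ge 1$ with the following property. If $\cX_U$ is a smooth proper model of $X$ over a dense open $U \subseteq \Spec \cO_k$, and $\alpha \in H^3(\cX_U, \Gm)$ has zero pullback to every vertical curve, then $n\alpha$ restricts to zero on $X$.
\end{ltheorem}

The curves that matter are divisors on the reductions of $X$ which do not lift to characteristic zero. Their existence is a well-known consequence of the Tate conjecture, since an orthogonal transformation of determinant $(-1)^{m-1}$ in dimension $m$ has a fixed vector (see \cite{Cha14, CEJ20}). We show that they can play the role of the auxiliary primes in an Euler system argument: there are enough of them to detect every Galois cohomology class.

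One may then ask which relations hold between these curves. We can answer this for $X = E \times E$, where $E/\QQ$ is an elliptic curve of conductor $N$. Let $\cE$ be the smooth model of $E$ over $\ZZ[1/N]$, and put
\[ \Sigma = \ker\left( \CH^2(\cE \times \cE) \to \CH^2(E \times E) \right). \]
Mildenhall \cite{Mil92} studied $\Sigma$ as an analogue of the ideal class group, and proved that it is torsion. With the same construction, Flach \cite{Fla92} showed that the modular degree annihilates the adjoint Selmer group $\Sel$ of $E$ (see \S\ref{sect:selmer}). Building on these results, Langer and Saito \cite{LS96} proved finiteness theorems for torsion zero-cycles. We determine $\Sigma$ exactly at good primes.

\begin{ltheorem}\label{thm:C}
Let $E/\QQ$ be semistable, with minimal discriminant $\Delta$. Let $p \ge 5$ be a prime not dividing $N$, such that $G_\QQ \to \Aut E[p]$ is surjective.
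\begin{enumerate}[(i)]
\item The $p$-primary part $\Sigma\{p\}$ is isomorphic to the Pontryagin dual of $\Sel$.
\item Suppose that $p \nmid \ord_\ell(\Delta)$ for all $\ell \mid N$. Let $\TT$ be the completion of the Hecke algebra of $S_2(\Gamma_0(N))$ at the maximal ideal attached to $E[p]$, and $\wp$ the kernel of the map $\TT \to \Zp$ attached to $E$. For a prime $q \nmid Np$, let $\Gamma_q$ be the graph of Frobenius in the fibre at $q$. Then there is an isomorphism
\[ \wp / \wp^2 \xrightarrow{\ \sim\ } \Sigma\{p\} \]
sending $T_q - a_q(E)$ to the $p$-primary component of $[\Gamma_q] - [\Gamma_q^t]$, for every such $q$. The order of $\Sigma\{p\}$ is the $p$-part of the modular degree of $E$.
\end{enumerate}
\end{ltheorem}

By the duality of \cite{Fla90}, the dual of $\Sel$ is the $p$-part of the Tate--Shafarevich group of $\Sym^2 H^1(E)(2)$. So every element of this group is represented by an algebraic cycle. An example where it is non-zero is given in Remark \ref{rmk:example}.

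These results fall short of the full conjecture in two respects. Theorem \ref{thm:A} omits finitely many primes, and at those primes we have only Theorem \ref{thm:B}. We also prove nothing for K3 surfaces which fail (J).

\section{Setup and notations}

\subsection{Conventions}

For an abelian group $M$ we write $M[n]$ for its $n$-torsion and $M\{p\}$ for its $p$-primary torsion. For a $\Zp$-module $M$ we put $M^\vee = \Hom_{\Zp}(M, \Qp/\Zp)$. Throughout, $k$ is a number field with absolute Galois group $G_k$, and $\FF_v$ is the residue field at a finite place $v$. A \emph{Frobenius element at $v$} is any element of a decomposition group at $v$ which lifts the arithmetic Frobenius. By Chebotarev's theorem, the Frobenius elements at the places outside any finite set are dense in $G_k$.

All cohomology of schemes is \'etale. If $Z$ is a regular noetherian scheme, $H^i(Z, \Gm)$ is torsion for $i \ge 2$ \cite[Proposition 1.4]{Gro68}. It follows that $H^3_Y(Z, \Gm)$ is torsion for every closed $Y \subseteq Z$. It also follows, by the Kummer sequence, that
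\begin{equation}\label{eq:kummer}
H^3(Z, \mu_{p^\infty}) = H^3(Z, \Gm)\{p\} \quad \text{if $p$ is invertible on $Z$.}
\end{equation}

We say that a class $\alpha \in H^3(\cX, \Gm)$ is \emph{orthogonal} to a curve if its pullback to that curve is zero. Let $f : \cX' \to \cX$ be finite and flat of degree $d$. If $\alpha$ is orthogonal to all curves, or to all vertical curves, then so is $f^*\alpha$. The norm map shows that the kernel of $f^*$ is killed by $d$.

If $C$ is a vertical curve over $\FF_v$, the degree map identifies $H^3(C, \Gm) = H^2(\FF_v, \Pic C_{\overline{\FF}_v})$ with $H^2(\FF_v, \ZZ) = \QQ/\ZZ$. Under this identification,
\begin{equation}\label{eq:degree}
a \cup [L] = \pm \deg_{\FF_v}(L) \cdot a \qquad \text{for } a \in H^2(\FF_v, \ZZ),\ L \in \Pic C.
\end{equation}

\subsection{Cohomology with supports}

Let $\cX$ be regular and noetherian, and let $i : Y \to \cX$ be a regular closed subscheme of pure codimension one, with open complement $j$. The sheaf $R^q i^! \Gm$ is zero for $q = 0, 2$, and is $\ZZ$ for $q = 1$. For $q = 3$ it is $\cB_Y := i^* R^2 j_* \Gm$. Since $Y$ is normal, we have $H^1(Y, \ZZ) = 0$ and $H^2(Y, \ZZ) = H^1(Y, \QQ/\ZZ)$. Hence $H^2_Y(\cX, \Gm) = 0$, and there is an exact sequence
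\begin{equation}\label{eq:support}
0 \to H^1(Y, \QQ/\ZZ) \to H^3_Y(\cX, \Gm) \to H^0(Y, \cB_Y).
\end{equation}
If $p$ is invertible on $\cX - Y$ near $Y$, then $\cB_Y[p] = i^* R^2 j_* \mu_p$, because $R^1 j_* \Gm = 0$. If $p$ is also invertible on $Y$, this sheaf is zero by Gabber's purity theorem \cite{Fuj02}.

\section{Detecting Galois cohomology classes}

\subsection{Null classes}

Let $T$ be a free $\Zp$-module of finite rank with a continuous action of $G_k$. Let $c$ be a continuous cocycle $G_k \to T^\vee$. If $\sigma \in G_k$ and $t$ lies in the fixed module $T^\sigma$, then $c(\sigma)(t)$ depends only on the cohomology class of $c$.

\begin{definition}
A class $c \in H^1(k, T^\vee)$ is \emph{null} if, for all but finitely many $v$ and every Frobenius element $\sigma$ at $v$, the homomorphism $c(\sigma)$ vanishes on $T^\sigma$.
\end{definition}

The null classes form a subgroup. The vectors $t$ are required to be fixed in $T$ itself, and not just modulo a power of $p$, because only such vectors can be classes of divisors.

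\subsection{An integral criterion}

Suppose that $p$ is odd, and let $\cO$ be the ring of integers of a finite unramified extension of $\Qp$, with residue field $\FF$. Suppose that $T$ is a free $\cO$-module of rank $m$ with a perfect symmetric $\cO$-bilinear form $\psi$, and that $G_k$ acts by $\cO$-linear isometries. For an anisotropic vector $x \in T/pT$, let $\tau_x$ be the isometry of $T/pT$ which is $+1$ on $\FF x$ and $-1$ on $x^\perp$. Its determinant is $(-1)^{m-1}$.

\begin{lemma}\label{lem:lift}
If $\sigma$ is an isometry of $T$ which reduces to $\tau_x$, then the image of $T^\sigma$ in $T/pT$ is $\FF x$.
\end{lemma}

\begin{proof}
By Hensel's lemma there is a $\sigma$-stable decomposition $T = T^+ \oplus T^-$ lifting $\FF x \oplus x^\perp$. Let $y$ generate $T^+$, and write $\sigma y = uy$. As $\psi(y, y)$ is a unit, we have $u^2 = 1$. Since $u \equiv 1 \bmod p$ and $p$ is odd, $u = 1$. On $T^-$ the map $\sigma - 1$ is invertible, so $T^\sigma = T^+$.
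\end{proof}

\begin{definition}
Let $\overline{G}$ be the image of $G_k$ in $\Aut(T/pT)$. We say that $T$ satisfies \emph{condition (O)} if:
\begin{enumerate}[(i)]
\item $T/pT$ is a simple $\FF_p[\overline{G}]$-module;
\item $H^1(\overline{G}, T/pT) = 0$;
\item $\overline{G}$ contains $\tau_x$ for some anisotropic $x$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:integral}
If $T$ satisfies \textup{(O)}, every null class in $H^1(k, T^\vee)$ is zero.
\end{proposition}

\begin{proof}
It suffices to treat a null class killed by $p$. Since $T^\vee$ is divisible, such a class is represented by a cocycle $c$ with values in $T^\vee[p] = (T/pT)^\vee$. This module is isomorphic to $T/pT$, via $\Tr_{\FF/\FF_p} \circ\, \psi$.

Let $K$ be the kernel of $G_k \to \overline{G}$, and choose $\tau \in G_k$ mapping to $\tau_x$. Let $h \in K$. Outside any finite set of places we can find a Frobenius element $\sigma$ so close to $h\tau$ that it maps to $\tau_x$ and satisfies $c(\sigma) = c(h\tau)$. By Lemma \ref{lem:lift}, it follows that $c(h\tau)$ vanishes on $\FF x$. Now $c(h\tau) = c(h) + c(\tau)$, and comparing with the case $h = 1$ we see that $c(h)$ vanishes on $\FF x$.

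The restriction of $c$ to $K$ is a $G_k$-equivariant homomorphism. We have just shown that its image is a proper submodule of $(T/pT)^\vee$, so it is zero by (i). Thus $c$ is inflated from $\overline{G}$, and it is a coboundary by (ii).
\end{proof}

\begin{remark}
This use of Chebotarev's theorem is the familiar one from the Euler system and Taylor--Wiles methods \cite{Fla92, Wil95, Rub00}. Lemma \ref{lem:lift} is what allows us to use vectors fixed in characteristic zero. When $m$ is even, $\tau_x$ lies in the non-identity component of the orthogonal group. The device of taking the auxiliary element in that component appears, for Asai representations, in \cite[\S 9.4]{LLZ18}.
\end{remark}

\subsection{A rational criterion}

Now let $p$ and $T$ be arbitrary. Put $V = T \otimes \Qp$, and let $G$ be the image of $G_k$ in $\Aut(T)$.

\begin{proposition}\label{prop:rational}
Suppose that the Lie algebra of $G$ is semisimple and acts irreducibly on $V$. Suppose also that there is a non-empty open subset $\Omega \subseteq G$, every element of which fixes a non-zero vector. Then the group of null classes in $H^1(k, T^\vee)$ has finite exponent.
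\end{proposition}

\begin{proof}
Choose $g \in \Omega$ such that the rank $r \ge 1$ of $T^g$ is as small as possible. Let $c$ be a cocycle representing a null class, and let $\sigma \in G_k$ be any lift of $g$. We claim that $c(\sigma)$ vanishes on $T^g$.

Choose Frobenius elements $\sigma_i \to \sigma$, at places outside the exceptional set for $c$. We may assume that every $\sigma_i$ maps into $\Omega$ and satisfies $c(\sigma_i) = c(\sigma)$. Each $T^{\sigma_i}$ is a direct summand of $T$ of rank at least $r$, so it contains an $r$-tuple of vectors which are independent modulo $p$. After passing to a subsequence these tuples converge. The limit is independent modulo $p$ and fixed by $g$, so it is a basis of $T^g$. The kernel of $c(\sigma)$ is closed and contains all the tuples, so it contains the limit. This proves the claim.

Let $K$ be the kernel of $G_k \to G$. Applying the claim to $\sigma$ and to $h\sigma$, we find that $c(h)$ vanishes on $T^g$ for all $h \in K$. The subgroup $c(K)$ is $G$-stable, so it vanishes on the span of the $G$-translates of $T^g$. By irreducibility this span contains $p^a T$, for some $a$ independent of $c$. Hence $p^a c$ is inflated from $H^1(G, T^\vee)$.

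It remains to see that $H^1(G, T^\vee)$ is finite. Write $T^\vee = V^*/T^*$, where $*$ denotes the linear dual. We have $H^1(G, V^*) = 0$, by Lazard's comparison with Lie algebra cohomology \cite{Laz65} and Whitehead's lemma. So $H^1(G, T^\vee)$ embeds in the torsion subgroup of $H^2(G, T^*)$. The latter is a finitely generated $\Zp$-module, since $G$ is a compact $p$-adic Lie group.
\end{proof}

\section{K3 surfaces}

\subsection{The transcendental lattice}

Let $X/k$ be a K3 surface, and fix an embedding $\bar{k} \subset \CC$. The lattice $H = H^2(X(\CC), \ZZ(1))$ is unimodular. Let $P \subset H$ be the geometric Picard group, and $T$ its orthogonal complement. We write $H_p$, $P_p$ and $T_p$ for the tensor products with $\Zp$. These carry actions of $G_k$ by isometries, and the action on $P$ has finite image.

By a theorem of Zarhin \cite{Zar83}, the endomorphism algebra $F$ of the Hodge structure $T \otimes \QQ$ is a totally real field or a CM field. Put $m = \dim_F (T \otimes \QQ)$. If $F$ is totally real, then the intersection form on $T \otimes \QQ$ is $\Tr_{F/\QQ} \circ\, \psi$ for a symmetric $F$-bilinear form $\psi$, and the Mumford--Tate group of $H$ is $\Res_{F/\QQ} \SO(\psi)$. In this case $m \ge 3$ \cite[\S 3]{vG08}.

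\begin{definition}\label{def:J}
We say that $X$ satisfies \emph{condition (J)} (for ``jumping'') if one of the following holds:
\begin{enumerate}[(a)]
\item $F$ is totally real and $m$ is odd;
\item $F = \QQ$, $m$ is even, and the character $\det T_p : G_k \to \{\pm 1\}$ is non-trivial.
\end{enumerate}
\end{definition}

The character in (b) is independent of $p$, since the characteristic polynomials of Frobenius on $H_p$ and on $P_p$ are. If the rank of $P$ is odd, then so is $[F : \QQ]\, m = 22 - \operatorname{rank} P$. In that case $F$ cannot be a CM field, and (a) holds.

\subsection{Big image results}

We use the following refinement of the Mumford--Tate conjecture for K3 surfaces.

\begin{theorem}[Cadoret--Moonen, {\cite[Theorem B]{CM20}}]\label{thm:CM}
There is a finite extension $k_1/k$ such that $G_{k_1}$ acts on $H \otimes \widehat{\ZZ}$ through an open subgroup of the finite adelic points of the Mumford--Tate group.
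\end{theorem}

Assume (J), and in case (a) assume also that $k = k_1$. Then $G_k$ commutes with $F$. For each prime $\lambda \mid p$ of $F$, put $V_\lambda = (T \otimes \QQ) \otimes_F F_\lambda$ and $T_\lambda = T_p \cap V_\lambda$. The submodule
\begin{equation}\label{eq:sublattice}
P_p \oplus \bigoplus_{\lambda \mid p} T_\lambda \subseteq H_p
\end{equation}
is $G_k$-stable and has finite index. For almost all $p$, this index is $1$, the prime $p$ is odd and unramified in $F$, and each $T_\lambda$ is a free $\cO_{F, \lambda}$-module on which $\psi$ is perfect.

\begin{proposition}\label{prop:bigimage}
Every $T_\lambda$ satisfies the hypotheses of Proposition \ref{prop:rational}, and all but finitely many of them satisfy \textup{(O)}.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:CM}, the Lie algebra of the image of $G_k$ on $V_\lambda$ is $\mathfrak{so}(V_\lambda)$. As $m \ge 3$, it is semisimple and acts absolutely irreducibly over $F_\lambda$. It is an $F_\lambda$-vector space, so it generates $\End_{F_\lambda}(V_\lambda)$ as a $\Qp$-algebra, and therefore acts irreducibly over $\Qp$. Let $\Omega$ be the set of elements of the image whose determinant over $F_\lambda$ is $(-1)^{m-1}$. This set is open, and it is non-empty by (J). Any isometry $g$ satisfies
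\[ \det(1 - g) = (-1)^m \det(g) \det(1 - g), \]
so every $g \in \Omega$ fixes a non-zero vector.

For almost all $\lambda$, Theorem \ref{thm:CM} shows that the image contains $\SO(T_\lambda)$. So $\overline{G}$ is the special orthogonal group of $T_\lambda / pT_\lambda$ in case (a), and the full orthogonal group in case (b). In either case it contains every $\tau_x$, which is (iii).

The module $T_\lambda/pT_\lambda$ is absolutely irreducible over the residue field $\FF$. This gives (i) in case (b), where $\FF = \FF_p$. In case (a) the group is split. Each root vector $Z$ has $Z^3 = 0$, so the $\FF_p$-span of $\overline{G}$ contains $\exp(tZ) - \exp(-tZ) = 2tZ$ for all $t \in \FF$. These elements generate $\End_\FF(T_\lambda/pT_\lambda)$ as a ring, so (i) holds here too.

Finally, Nori \cite[Theorem E]{Nor87} proved that $H^1(\overline{G}, \FF_p^d) = 0$ for every subgroup $\overline{G} \subseteq \GL_d(\FF_p)$ acting semisimply, once $p$ is large in terms of $d$. Here $d \le 22$, so (ii) holds for almost all $\lambda$.
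\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

In case (a) we may replace $k$ by $k_1$, at the cost of multiplying $n$ by $[k_1 : k]$. The class $\alpha$ is torsion, and each of its primary components is orthogonal to all vertical curves. So it suffices to find, for each $p$, a power $n_p$ of $p$ which works for $p$-primary classes, with $n_p = 1$ for almost all $p$.

Let $\alpha$ be $p$-primary, and shrink $U$ so that $2p$ is invertible on it. By \eqref{eq:kummer} we may view $\alpha$ as a class in $H^3(\cX_U, \mu_{p^\infty})$. A K3 surface has no cohomology in odd degrees, and cup product identifies $H^2(X_{\bar{k}}, \mu_{p^\infty})$ with $H_p^\vee$. The Leray spectral sequence therefore attaches to $\alpha$ a class
\[ c \in H^1(U, H_p^\vee) \subseteq H^1(k, H_p^\vee). \]
By class field theory $H^3(k, \mu_{p^\infty}) = H^3(k, \Gm)\{p\} = 0$, so the map $H^3(X, \mu_{p^\infty}) \to H^1(k, H_p^\vee)$ is injective. It is thus enough to bound the order of $c$.

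\begin{lemma}
The class $c$ is null.
\end{lemma}

\begin{proof}
Let $v$ be a closed point of $U$, let $Y$ be the fibre at $v$, and let $\sigma$ be a Frobenius element at $v$. Let $D \subset Y$ be a prime divisor, with normalisation $C$. The composite
\[ H_p^\vee = H^2(Y_{\overline{\FF}_v}, \mu_{p^\infty}) \to H^2(C_{\overline{\FF}_v}, \mu_{p^\infty}) \xrightarrow{\Tr} \Qp/\Zp \]
is evaluation at the class $[D] \in H_p^\sigma$. The pullback of $\alpha$ to $H^3(C, \mu_{p^\infty})$ is zero, by hypothesis and \eqref{eq:kummer}. By functoriality of the spectral sequence, the image of $c$ in $H^1(\FF_v, \Qp/\Zp)$ under this composite is zero. That is, $c(\sigma)([D]) = 0$.

The Tate conjecture holds for K3 surfaces over finite fields of odd characteristic \cite{NO85, Mau14, Cha13, MP15}, so $\Br(Y)\{p\}$ is finite. By the Kummer sequence $\Pic(Y) \otimes \Zp$ equals $H^2(Y, \Zp(1))$, which surjects onto $H_p^\sigma$. So the classes $[D]$ span $H_p^\sigma$ over $\Zp$.
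\end{proof}

It follows that the images of $c$ in $H^1(k, P_p^\vee)$ and in each $H^1(k, T_\lambda^\vee)$ are null. Let $k_P$ be the splitting field of $P$. The Frobenius elements lying in $G_{k_P}$ are dense in that group and fix all of $P_p$. Hence the first image restricts to zero over $k_P$, and is killed by $[k_P : k]$. By Propositions \ref{prop:integral}, \ref{prop:rational} and \ref{prop:bigimage}, the image in $H^1(k, T_\lambda^\vee)$ is killed by a power of $p$ independent of $\alpha$ and $U$, which is $1$ for almost all $\lambda$. Finally, a class in $H^1(k, H_p^\vee)$ all of whose images vanish is killed by the index in \eqref{eq:sublattice}. Together these bounds give the integers $n_p$, and Theorem \ref{thm:B} follows. \qed

\section{Classes supported on closed fibres}

\subsection{Statement of the result}

To pass from Theorem \ref{thm:B} to Theorem \ref{thm:A} we need the following proposition, which does not require (J).

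\begin{proposition}\label{prop:fibres}
Let $X/k$ be a K3 surface, and $\pi : \cX \to \Spec \cO_k$ a regular, proper, flat model. For almost all $p$, every class $\alpha \in H^3(\cX, \Gm)\{p\}$ which vanishes on $X$ and is orthogonal to all curves is zero.
\end{proposition}

Let $S$ be the finite set of places over which $\pi$ is not smooth, and let $Y_v$ be the fibre at $v$. Choose $d \ge 1$ such that, for each $v \in S$, the geometric irreducible components of $Y_v$ are defined over the extension of $\FF_v$ of degree $d$. By weak approximation there is an extension $k'/k$ of degree $d$ in which every $v \in S$ is inert. The base change of $\cX$ to $\cO_{k'}$ is regular, since it is \'etale over $\cX$ near the fibres above $S$, and smooth over $\cO_{k'}$ elsewhere. After discarding the primes dividing $d$, we may therefore assume that \emph{every irreducible component of every $Y_v$ is geometrically irreducible}.

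Let $\Div_v$ be the free abelian group on the components of $Y_v$. A divisor $D \in \Div_v$ has a class $\cl(D) \in H^1_{Y_v}(\cX, \Gm)$. Identifying $\QQ/\ZZ$ with $H^2(\FF_v, \ZZ)$, we obtain a map
\[ \theta_v : \Div_v \otimes\, \Qp/\Zp \to H^3_{Y_v}(\cX, \Gm)\{p\}, \qquad D \otimes a \mapsto a \cup \cl(D). \]
We shall show that, for almost all $p$, this map is surjective for every $v$.

\subsection{Fibres of characteristic $p$}

The next lemma says that wild ramification is controlled by global $1$-forms. The same principle is used in work of Bright and Newton \cite{BN23}.

\begin{lemma}\label{lem:wild}
Let $p$ be odd, and let $R$ be a discrete valuation ring with uniformiser $p$ and finite residue field. Let $\cX$ be smooth over $R$, with closed fibre $Y$. Then $H^0(Y, \cB_Y)[p]$ has a finite filtration whose graded pieces embed in $H^0(Y, \Omega^1_Y)$. The filtration and the embeddings are compatible with $R$-automorphisms of $\cX$.
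\end{lemma}

\begin{proof}
The ring $R' = R[\zeta_p]$ is totally ramified of degree $p - 1$ over $R$. Let $\varpi$ be a uniformiser, and let $J = \Aut(R'/R)$. The closed fibre of $\cX_{R'}$ is again $Y$. Put $M = i^* R^2 j'_* \mu_p^{\otimes 2}$, where $j'$ is the inclusion of the generic fibre of $\cX_{R'}$. As the order of $J$ is prime to $p$, we have
\[ H^0(Y, \cB_Y)[p] = H^0(Y, i^* R^2 j_* \mu_p) = \left( H^0(Y, M) \otimes \mu_p^{\otimes -1} \right)^J. \]

The structure of $M$ was determined by Bloch and Kato \cite[Corollary 1.4.1]{BK86}. When the ramification index is $p - 1$, their result is as follows. There is a canonical filtration $M = U^0 \supseteq U^1 \supseteq \dots \supseteq U^p = 0$, and there are isomorphisms, depending only on $\varpi$,
\[ U^0/U^1 \cong \Omega^2_{Y, \log} \oplus \Omega^1_{Y, \log}, \qquad U^s/U^{s+1} \cong \Omega^1_Y \quad (1 \le s \le p - 1). \]
The quotient $U^0/U^1$ is locally generated by the symbols $\{a, b\}$ and $\{a, \varpi\}$, with $a$ and $b$ units. These map to $(d\log \bar{a} \wedge d\log \bar{b},\ 0)$ and $(0,\ d\log \bar{a})$.

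An element of $J$ does not change $\bar{a}$ or $\bar{b}$, and it multiplies $\varpi$ by a unit $u \in R'$, for which $d\log \bar{u} = 0$. So $J$ acts trivially on $U^0/U^1$. It acts non-trivially on $\mu_p$, since $p$ is odd. Hence every $J$-invariant section of $M \otimes \mu_p^{\otimes -1}$ lies in $U^1 \otimes \mu_p^{\otimes -1}$, and the $U^s$ with $s \ge 1$ induce the required filtration.
\end{proof}

\subsection{Surjectivity of $\theta_v$}

\begin{lemma}\label{lem:theta}
For almost all $p$, the map $\theta_v$ is surjective for every finite place $v$.
\end{lemma}

\begin{proof}
First suppose that $v \notin S$. Then $Y_v$ is a K3 surface, so it is geometrically simply connected, and $H^1(Y_v, \QQ/\ZZ) = H^1(\FF_v, \QQ/\ZZ)$. By \eqref{eq:support} it suffices to show that $H^0(Y_v, \cB_{Y_v})$ has no $p$-torsion. If $v \nmid p$, this follows from purity. If $v \mid p$, it follows from Lemma \ref{lem:wild}, provided that $p$ is odd and unramified in $k$ and that $H^0(Y_v, \Omega^1) = 0$. The last condition holds for almost all $v$, by semicontinuity.

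Now let $v \in S$. There are finitely many such $v$, so we may assume that $v \nmid p$. Let $Z$ be the singular locus of the reduced fibre, and let $Y^\circ = \coprod_i Y_i^\circ$ be its complement in the reduced fibre. The set $Z$ has codimension at least $2$ in $\cX$, so $H^3_Z(\cX, \Gm)\{p\} = 0$ by purity \cite{Fuj02} and the Kummer sequence. Using \eqref{eq:support} we obtain an injection
\[ H^3_{Y_v}(\cX, \Gm)\{p\} \hookrightarrow H^3_{Y^\circ}(\cX - Z, \Gm)\{p\} = \bigoplus_i H^1(Y_i^\circ, \Qp/\Zp). \]
It maps the image of $\theta_v$ onto $\bigoplus_i H^1(\FF_v, \Qp/\Zp)$. Each $Y_i^\circ$ is smooth and geometrically connected over $\FF_v$. By a theorem of Katz and Lang \cite{KL81}, the kernel of $\pi_1(Y_i^\circ)^{\mathrm{ab}} \to \Gal(\overline{\FF}_v/\FF_v)$ is finite away from the characteristic of $\FF_v$. So $H^1(Y_i^\circ, \Qp/\Zp) = H^1(\FF_v, \Qp/\Zp)$ for almost all $p$, and for these $p$ the map $\theta_v$ is surjective.
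\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

\begin{lemma}\label{lem:zariski}
For almost all $p$, the following holds for every $v$. If $x \in \Div_v \otimes\, \Qp/\Zp$ has degree zero on every curve in $Y_v$, then $x = \pi^*[v] \otimes a$ for some $a \in \Qp/\Zp$.
\end{lemma}

\begin{proof}
If $v \notin S$, then $\pi^*[v]$ generates $\Div_v$. So let $v \in S$. Suppose that $D \in \Div_v \otimes\, \QQ$ has degree zero on every curve in $Y_v$. After subtracting a multiple of $\pi^*[v]$, we may assume that $D$ is effective and omits some component. Suppose $D \ne 0$. As $Y_v$ is connected, some omitted component meets the support of $D$. That component contains a curve which meets the support without lying in it, and $D$ has positive degree on this curve. This is a contradiction, so $D = 0$.

Hence there are finitely many curves $C_1, \dots, C_s$ such that the complex $\ZZ \to \Div_v \to \ZZ^s$, given by $\pi^*[v]$ and by the degrees on the $C_i$, is exact after tensoring with $\QQ$. It is then exact after tensoring with $\Qp/\Zp$, for almost all $p$.
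\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fibres}]
Fix a closed point of $X$, with residue field $L$. It extends to a curve $\Spec \cO_L \to \cX$. Let $p \nmid [L : k]$ be a prime for which Lemmas \ref{lem:theta} and \ref{lem:zariski} hold.

Since $\alpha$ vanishes on $X$, it vanishes on the complement of finitely many fibres. By Lemma \ref{lem:theta}, it is the image of a finite sum $\sum_v \theta_v(x_v)$. By \eqref{eq:degree}, the pullback of $\alpha$ to a curve in $Y_v$ is, up to sign, the degree of $x_v$ on that curve. So Lemma \ref{lem:zariski} gives $x_v = \pi^*[v] \otimes a_v$ for each $v$.

It follows that $\alpha = \pi^*\beta$, where $\beta \in H^3(\Spec \cO_k, \Gm)\{p\}$ is the image of $\sum_v a_v \cup \cl([v])$. As $\alpha$ is orthogonal to $\Spec \cO_L$, the pullback of $\beta$ to $\Spec \cO_L$ is zero. Hence $[L : k]\beta = 0$, and so $\beta = 0$.
\end{proof}

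Now suppose that $X$ satisfies (J). Let $p$ be a prime which does not divide the integer $n$ of Theorem \ref{thm:B}, and for which Proposition \ref{prop:fibres} holds. A class in $H^3(\cX, \Gm)\{p\}$ which is orthogonal to all curves vanishes on $X$ by the theorem, and is then zero by the proposition. This proves Theorem \ref{thm:A}. \qed

\section{The square of an elliptic curve}

In this section $E$ and $p$ are as in Theorem \ref{thm:C}. We put $X = E \times E$ and $\cX = \cE \times \cE$. For a prime $q \nmid N$, we write $Y_q = E_q \times E_q$ for the fibre at $q$.

\subsection{The symmetric square projector}

The automorphisms $(-1, 1)$, $(1, -1)$ and the exchange of factors generate a group of order $8$ acting on $\cX$. Let $e$ be the idempotent, in its group ring over $\Zp$, of the character which sends all three generators to $-1$. By the K\"unneth formula, $e$ kills $H^i(X_{\overline{\QQ}}, \Zp)$ for $i \ne 2$, and
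\[ e H^2(X_{\overline{\QQ}}, \Zp(1)) = W := \{ x \in \End(T_p E) : \Tr x = 0 \}. \]
We put $A = W \otimes \Qp/\Zp$, and identify it with $W^\vee$ by the trace form.

The localisation sequence for Chow groups gives an exact sequence
\[ \CH^2(X, 1) \xrightarrow{\ \partial = (\partial_q)\ } \bigoplus_{q \nmid N} \Pic(Y_q) \to \Sigma \to 0. \]

\begin{theorem}[Mildenhall \cite{Mil92}, Flach \cite{Fla92}; see also \cite{LS96}]\label{thm:MF}
The cokernel of $\partial$ is torsion.
\end{theorem}

The elements used to prove this are obtained by pushing forward a modular unit from $X_0(Nq)$ to $E \times E$. It follows from the theorem that $\Sigma\{p\} = \Sigma \otimes \Zp$. We set
\[ \MM = e\left(\CH^2(X, 1) \otimes \Zp\right), \qquad L_q = e\left(\Pic(Y_q) \otimes \Zp\right). \]

\begin{lemma}\label{lem:projector}
Each $L_q$ is free of rank one over $\Zp$, and $L_q = W^{\Frob_q}$ if $q \ne p$. Moreover $e$ acts as the identity on $\Sigma\{p\}$, so that $\Sigma\{p\}$ is the cokernel of $\partial : \MM \to \bigoplus_{q \nmid N} L_q$.
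\end{lemma}

\begin{proof}
We have $\Pic(Y_q) = \Pic(E_q)^2 \oplus \End(E_q)$, and $e$ projects onto the trace-zero part of the last summand. As $q$ is prime, $\End(E_q)$ is an order in an imaginary quadratic field. This gives the first claim, and the second is Tate's isogeny theorem.

It remains to show that $\Pic(E_q)^2$ and $1 \in \End(E_q)$ map to zero in $\Sigma\{p\}$. The element $1$ is the restriction of a line bundle on $\cX$. Its image is the intersection of that line bundle with the divisor of $q$, which is zero. The image of $\Pic(E_q)^2$ is pulled back from $\CH_0(\cE)$ by the two projections. The group $\CH_0(\cE)$ is a quotient of $\CH_0(\cE')$, where $\cE'$ is the minimal regular model of $E$ over $\ZZ$. By unramified class field theory \cite{KS83}, $\CH_0(\cE')$ is finite, and its $p$-part is that of $\pi_1(\cE')^{\mathrm{ab}}$. Since $\cE'$ has a section and $\Spec \ZZ$ is simply connected, this $p$-part is a quotient of the $G_\QQ$-coinvariants of $T_p E$, which are zero.
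\end{proof}

\subsection{Selmer groups}\label{sect:selmer}

We use the local conditions $H^1_f$ of Bloch and Kato \cite{BK90}, and put $\Sel = H^1_f(\QQ, A)$. The quotient
\[ H^1_s(\QQ_q) = H^1(\QQ_q, W(1)) / H^1_f(\QQ_q, W(1)) \]
is a finitely generated $\Zp$-module, dual to $H^1_f(\QQ_q, A)$. If $q \nmid Np$, the residue map identifies it with $W^{\Frob_q} = L_q$. Up to a universal sign, the pairing of $x \in L_q$ with $c$ is then $c(\Frob_q)(x)$.

If $\ell \mid N$, the inertia invariants of $W \otimes \Qp$ at $\ell$ are $\Qp(1)$. So neither $W$ nor $W(1)$ has a non-zero $G_{\QQ_\ell}$-invariant vector. By local duality and the Euler characteristic formula, $H^1(\QQ_\ell, W(1))$ is finite, and hence $H^1_s(\QQ_\ell) = 0$.

Let $\HH \subseteq H^1(\QQ, W(1))$ be the group of classes which are unramified almost everywhere. It is torsion-free, since $W/pW$ is irreducible. The group $\Sel$ is finite by \cite[Theorem 1]{Fla92}. The global Euler characteristic formula shows that the rank of $H^1_f(\QQ, W(1))$ equals the corank of $\Sel$, so $H^1_f(\QQ, W(1)) = 0$. Poitou--Tate duality \cite[Theorem 1.7.3]{Rub00} now gives an exact sequence
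\begin{equation}\label{eq:PT}
0 \to \HH \xrightarrow{\ (s_q)\ } H^1_s(\Qp) \oplus \bigoplus_{q \nmid Np} L_q \to \Sel^\vee.
\end{equation}

\begin{proposition}\label{prop:onto}
The map
\[ \Lambda : \bigoplus_{q \nmid Np} L_q \to \Sel^\vee, \qquad \Lambda(x)(c) = \sum_q c(\Frob_q)(x_q), \]
is surjective.
\end{proposition}

\begin{proof}
A class in $\Sel$ annihilated by the image of $\Lambda$ is null. So by Proposition \ref{prop:integral} it suffices to check (O) for $W$. Here $\overline{G} = \PGL_2(\FF_p)$. Condition (i) is clear, and $\operatorname{diag}(1, -1)$ provides the element in (iii).

For (ii), let $U$ be the upper unipotent subgroup, and $\chi$ the character by which the diagonal torus acts on it. Then $H^1(\overline{G}, W/pW)$ embeds in the torus invariants of $H^1(U, W/pW)$. As a $U$-module, $W/pW$ is a single Jordan block of size $3 < p$. Hence $H^1(U, W/pW) = \Hom(U, (W/pW)_U)$, on which the torus acts by $\chi^{-2}$. This character is non-trivial because $p \ge 5$.
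\end{proof}

\subsection{The regulator}

The Hochschild--Serre spectral sequence identifies $e H^3(X, \mu_{p^n}^{\otimes 2})$ with $H^1(\QQ, W(1)/p^n)$. The \'etale cycle class maps therefore define a regulator $r : \MM \to \HH$. We need two known properties of it.
\begin{itemize}
\item[(R1)] For $q \nmid Np$ we have $s_q \circ r = \pm \partial_q$, with a sign independent of $q$. This is the compatibility of cycle classes with localisation (cf.~\cite{Fla92, LS96}).
\item[(R2)] If $r(\xi) \in p\HH$, then $\xi \in p\MM$. This follows from Suslin's theorem \cite[\S 4]{Sus87} that the map $\CH^2(X, 1)/p \to H^3(X, \mu_p^{\otimes 2})$ is injective.
\end{itemize}

\subsection{Local properties at $p$}

Write $\cX_p$ for the base change of $\cX$ to $\Zp$, and $Y = Y_p$. We use Sato's $p$-adic \'etale Tate twists $\fT_n(i)$ on $\cX_p$, which extend the sheaves $\mu_{p^n}^{\otimes i}$ on the generic fibre and are functorial for automorphisms. They have the following properties.
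\begin{itemize}
\item[(S1)] There are distinguished triangles $\fT_1(i) \to \fT_{n+1}(i) \to \fT_n(i)$, and $\fT_n(1) \cong \Gm \otimes^{\mathbf{L}} \ZZ/p^n[-1]$ \cite[\S 4]{Sat07}.
\item[(S2)] The groups $H^4(\cX_p, \fT_n(2))$ and $H^3_Y(\cX_p, \fT_n(1))$ are finite and dual to each other \cite[\S 10]{Sat07}.
\item[(S3)] There is a cycle class map $\Pic(Y)/p^n \to H^4_Y(\cX_p, \fT_n(2))$. Up to sign, it takes $\partial_p \xi$ to the boundary of the class of $\xi$ in $H^3(X_{\Qp}, \mu_{p^n}^{\otimes 2})$ \cite[\S\S 5--6]{Sat07}.
\item[(S4)] For $p \ge 5$, the image of $\varprojlim_n e H^3(\cX_p, \fT_n(2))$ in $H^1(\Qp, W(1))$ is contained in $H^1_f(\Qp, W(1))$ \cite{LS96, Sat13}.
\end{itemize}
Property (S4) is insensitive to powers of $p$. We need the following integral form of it.

\begin{proposition}\label{prop:local}
Let $\xi \in \MM$ and $n \ge 1$. If $\partial_p \xi \in p^n L_p$, then $s_p(r(\xi)) \in p^n H^1_s(\Qp)$. In particular, if $\partial_p \xi = 0$ then $s_p(r(\xi)) = 0$.
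\end{proposition}

\begin{proof}
The projector $e$ kills $H^1(Y, \ZZ/p)$ and $H^0(Y, \Omega^1_Y)$, since both are generated by classes pulled back from one factor. By \eqref{eq:support} and Lemma \ref{lem:wild}, it therefore kills $H^3_Y(\cX_p, \Gm)[p]$. As $H^2_Y(\cX_p, \Gm) = 0$, property (S1) identifies this group with $H^3_Y(\cX_p, \fT_1(1))$. So $e H^4(\cX_p, \fT_1(2)) = 0$ by (S2). Using (S1) again, we see that all the transition maps in the system $e H^3(\cX_p, \fT_n(2))$ are surjective.

By (S3) and the hypothesis, the class of $\xi$ modulo $p^n$ lifts to $e H^3(\cX_p, \fT_n(2))$. It then lifts to the inverse limit. By (S4), the localisation of $r(\xi)$ at $p$ agrees in $H^1(\Qp, W(1)/p^n)$ with an element of $H^1_f(\Qp, W(1))$. The difference lies in $p^n H^1(\Qp, W(1))$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

Let $\MM_0 \subseteq \MM$ be the kernel of $\partial_p$, and $\HH_0 \subseteq \HH$ the kernel of $s_p$.

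\begin{lemma}\label{lem:saturated}
We have $r(\MM_0) = \HH_0$.
\end{lemma}

\begin{proof}
Proposition \ref{prop:local} gives $r(\MM_0) \subseteq \HH_0$. Conversely, let $z \in \HH_0$. By Theorem \ref{thm:MF} and (R1), there are $n \ge 0$ and $\xi \in \MM_0$ such that $s_q(r(\xi)) = p^n s_q(z)$ for all $q \nmid Np$. Both sides vanish for $q = p$, so $r(\xi) = p^n z$ by \eqref{eq:PT}. If $n \ge 1$, then $\xi = p\xi'$ for some $\xi' \in \MM$, by (R2). As $L_p$ and $\HH$ are torsion-free, we have $\xi' \in \MM_0$ and $r(\xi') = p^{n-1} z$. We conclude by induction on $n$.
\end{proof}

\begin{lemma}\label{lem:atp}
The map $\partial_p : \MM \to L_p$ is surjective.
\end{lemma}

\begin{proof}
Suppose not. Since $L_p$ has rank one, we then have $\partial_p \MM \subseteq pL_p$. Let $\xi \in \MM$. By Proposition \ref{prop:local}, $s_p(r(\xi)) = py$ for some $y \in H^1_s(\Qp)$. By Proposition \ref{prop:onto} and \eqref{eq:PT}, there is $z \in \HH$ with $s_p(z) = y$. Then $r(\xi) - pz$ lies in $\HH_0$, so it equals $r(\xi_0)$ for some $\xi_0 \in \MM_0$. By (R2) we have $\xi - \xi_0 \in p\MM$, and hence $\partial_p \xi \in p\, \partial_p \MM$.

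As $\xi$ was arbitrary, Nakayama's lemma gives $\partial_p \MM = 0$. This contradicts Theorem \ref{thm:MF}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Lemmas \ref{lem:projector} and \ref{lem:atp}, $\Sigma\{p\}$ is the quotient of $\bigoplus_{q \nmid Np} L_q$ by $\partial \MM_0$. By Lemma \ref{lem:saturated} and (R1), the subgroup $\partial \MM_0$ is the image of $\HH_0$. By \eqref{eq:PT}, this image is the kernel of $\Lambda$. So Proposition \ref{prop:onto} shows that $\Lambda$ induces an isomorphism $\Sigma\{p\} \cong \Sel^\vee$. This proves (i).

Under the hypothesis of (ii), $E[p]$ is ramified at every prime dividing $N$. The theorem of Wiles and Taylor--Wiles \cite{Wil95, TW95} then says that $\TT$ is the minimal deformation ring of $E[p]$, and is a complete intersection. The Selmer group of this deformation problem is $\Sel$. Indeed, at $p$ the flat condition agrees with $H^1_f$, by Fontaine--Laffaille theory. At $\ell \mid N$ the inertia invariants of $A$ are $\Qp/\Zp(1)$, so the unramified condition is zero, as is $H^1_f(\QQ_\ell, A)$.

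Hence there is an isomorphism $\Sel \cong (\wp/\wp^2)^\vee$. Writing $\rho$ for the representation on $T_p E$, it takes $c$ to a homomorphism satisfying
\[ T_q - a_q(E) \longmapsto \Tr\big( c(\Frob_q)\, \rho(\Frob_q) \big) \qquad (q \nmid Np). \]
Moreover, the order of $\wp/\wp^2$ is the $p$-part of the congruence number of $E$. For these facts see \cite[\S\S 2.7, 3.4]{DDT97}. Since $p \nmid N$, the congruence number and the modular degree have the same $p$-part \cite[Theorem 2.1]{ARS12}.

Put $\phi = \rho(\Frob_q)$, the Frobenius endomorphism of $E_q$. Its dual is $\hat{\phi} = a_q(E) - \phi$. Up to a universal sign, the component of $[\Gamma_q] - [\Gamma_q^t]$ in $L_q$ is $\phi - \hat{\phi}$. As $c(\Frob_q)$ has trace zero, we find
\[ \Lambda(\phi - \hat{\phi})(c) = 2 \Tr\big( c(\Frob_q)\, \phi \big). \]
So the composite $\Sigma\{p\} \cong \Sel^\vee \cong \wp/\wp^2$ sends $[\Gamma_q] - [\Gamma_q^t]$ to $\pm 2\,(T_q - a_q(E))$, with a sign independent of $q$. Dividing by the unit $\pm 2$ gives (ii).
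\end{proof}

\begin{remark}\label{rmk:example}
Let $E$ be the curve $y^2 + y = x^3 + x^2 - 12x - 21$. It has $\Delta = -67$, $a_2(E) = 2$, and modular degree $5$ \cite{Cre97}. If $E[5]$ were reducible, semistability would force $a_2(E) \equiv 3 \bmod 5$ \cite{Ser72}. So $E[5]$ is irreducible. Inertia at $67$ provides a transvection, and hence the image of $G_\QQ$ is $\GL_2(\FF_5)$. Theorem \ref{thm:C} now gives $\Sigma\{5\} \cong \ZZ/5\ZZ$.
\end{remark}

\begin{thebibliography}{ARS12}

\bibitem[ARS12]{ARS12} A.~Agashe, K.~Ribet, and W.~Stein, \emph{The modular degree, congruence primes, and multiplicity one}, Number theory, analysis and geometry, Springer, New York, 2012, pp.~19--49.

\bibitem[BK86]{BK86} S.~Bloch and K.~Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES \textbf{63} (1986), 107--152.

\bibitem[BK90]{BK90} S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift, Vol.~I, Progr. Math., vol.~86, Birkh\"auser, 1990, pp.~333--400.

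\bibitem[BN23]{BN23} M.~Bright and R.~Newton, \emph{Evaluating the wild Brauer group}, Invent. Math. \textbf{234} (2023), 819--891.

\bibitem[CM20]{CM20} A.~Cadoret and B.~Moonen, \emph{Integral and adelic aspects of the Mumford--Tate conjecture}, J. Inst. Math. Jussieu \textbf{19} (2020), 869--890.

\bibitem[Cha13]{Cha13} F.~Charles, \emph{The Tate conjecture for K3 surfaces over finite fields}, Invent. Math. \textbf{194} (2013), 119--145.

\bibitem[Cha14]{Cha14} F.~Charles, \emph{On the Picard number of K3 surfaces over number fields}, Algebra \& Number Theory \textbf{8} (2014), 1--17.

\bibitem[CP19]{CP19} V.~Cossart and O.~Piltant, \emph{Resolution of singularities of arithmetical threefolds}, J. Algebra \textbf{529} (2019), 268--535.

\bibitem[CEJ20]{CEJ20} E.~Costa, A.-S.~Elsenhans, and J.~Jahnel, \emph{On the distribution of the Picard ranks of the reductions of a K3 surface}, Res. Number Theory \textbf{6} (2020), article 27.

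\bibitem[Cre97]{Cre97} J.~Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge Univ. Press, 1997.

\bibitem[DDT97]{DDT97} H.~Darmon, F.~Diamond, and R.~Taylor, \emph{Fermat's last theorem}, Elliptic curves, modular forms \& Fermat's last theorem, Int. Press, 1997, pp.~2--140.

\bibitem[Fla90]{Fla90} M.~Flach, \emph{A generalisation of the Cassels--Tate pairing}, J. reine angew. Math. \textbf{412} (1990), 113--127.

\bibitem[Fla92]{Fla92} M.~Flach, \emph{A finiteness theorem for the symmetric square of an elliptic curve}, Invent. Math. \textbf{109} (1992), 307--327.

\bibitem[Fuj02]{Fuj02} K.~Fujiwara, \emph{A proof of the absolute purity conjecture (after Gabber)}, Algebraic geometry 2000, Azumino, Adv. Stud. Pure Math., vol.~36, 2002, pp.~153--183.

\bibitem[vG08]{vG08} B.~van Geemen, \emph{Real multiplication on K3 surfaces and Kuga--Satake varieties}, Michigan Math. J. \textbf{56} (2008), 375--399.

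\bibitem[Gro68]{Gro68} A.~Grothendieck, \emph{Le groupe de Brauer II}, Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, pp.~67--87.

\bibitem[KS83]{KS83} K.~Kato and S.~Saito, \emph{Unramified class field theory of arithmetical surfaces}, Ann. of Math. (2) \textbf{118} (1983), 241--275.

\bibitem[KL81]{KL81} N.~Katz and S.~Lang, \emph{Finiteness theorems in geometric classfield theory}, Enseign. Math. (2) \textbf{27} (1981), 285--319.

\bibitem[LS96]{LS96} A.~Langer and S.~Saito, \emph{Torsion zero-cycles on the self-product of a modular elliptic curve}, Duke Math. J. \textbf{85} (1996), 315--357.

\bibitem[Laz65]{Laz65} M.~Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES \textbf{26} (1965), 389--603.

\bibitem[LLZ18]{LLZ18} A.~Lei, D.~Loeffler, and S.L.~Zerbes, \emph{Euler systems for Hilbert modular surfaces}, Forum Math. Sigma \textbf{6} (2018), e23.

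\bibitem[MP15]{MP15} K.~Madapusi Pera, \emph{The Tate conjecture for K3 surfaces in odd characteristic}, Invent. Math. \textbf{201} (2015), 625--668.

\bibitem[Mau14]{Mau14} D.~Maulik, \emph{Supersingular K3 surfaces for large primes}, Duke Math. J. \textbf{163} (2014), 2357--2425.

\bibitem[Mil92]{Mil92} S.~Mildenhall, \emph{Cycles in a product of elliptic curves, and a group analogous to the class group}, Duke Math. J. \textbf{67} (1992), 387--406.

\bibitem[Nor87]{Nor87} M.~Nori, \emph{On subgroups of $\GL_n(\FF_p)$}, Invent. Math. \textbf{88} (1987), 257--275.

\bibitem[NO85]{NO85} N.~Nygaard and A.~Ogus, \emph{Tate's conjecture for K3 surfaces of finite height}, Ann. of Math. (2) \textbf{122} (1985), 461--507.

\bibitem[Rub00]{Rub00} K.~Rubin, \emph{Euler systems}, Annals of Mathematics Studies, vol.~147, Princeton Univ. Press, 2000.

\bibitem[Sai89]{Sai89} S.~Saito, \emph{Some observations on motivic cohomology of arithmetic schemes}, Invent. Math. \textbf{98} (1989), 371--404.

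\bibitem[SS10]{SS10} S.~Saito and K.~Sato, \emph{A $p$-adic regulator map and finiteness results for arithmetic schemes}, Doc. Math., Extra volume for A.~Suslin (2010), 525--594.

\bibitem[Sat07]{Sat07} K.~Sato, \emph{$p$-adic \'etale Tate twists and arithmetic duality}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{40} (2007), 519--588.

\bibitem[Sat13]{Sat13} K.~Sato, \emph{Cycle classes for $p$-adic \'etale Tate twists and the image of $p$-adic regulators}, Doc. Math. \textbf{18} (2013), 177--247.

\bibitem[Sch98]{Sch98} C.~Schoen, \emph{An integral analog of the Tate conjecture for one-dimensional cycles on varieties over finite fields}, Math. Ann. \textbf{311} (1998), 493--500.

\bibitem[Ser72]{Ser72} J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem[Sus87]{Sus87} A.~Suslin, \emph{Torsion in $K_2$ of fields}, $K$-Theory \textbf{1} (1987), 5--29.

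\bibitem[TW95]{TW95} R.~Taylor and A.~Wiles, \emph{Ring-theoretic properties of certain Hecke algebras}, Ann. of Math. (2) \textbf{141} (1995), 553--572.

\bibitem[TX26]{TX26} Z.~Tian and Z.~Xu, \emph{Integral Tate conjecture for one-cycles and local-global principle for rationally connected varieties}, preprint, 2026, arXiv:2612.03876.

\bibitem[Wil95]{Wil95} A.~Wiles, \emph{Modular elliptic curves and Fermat's last theorem}, Ann. of Math. (2) \textbf{141} (1995), 443--551.

\bibitem[Zar83]{Zar83} Yu.~Zarhin, \emph{Hodge groups of K3 surfaces}, J. reine angew. Math. \textbf{341} (1983), 193--220.

\end{thebibliography}
\end{document}
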